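\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Sym}{\mathsf{S}^2}
\newcommand{\Asym}{\mathsf{\Lambda}^2}
\newcommand{\wt}{\widetilde}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Calabi-Yau Threefolds for the Exceptional\\ Circle Compactifications of $6d$ SCFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two kinds of nodes in the graphs of $5d$ Kaluza-Klein (KK) theories have been regarded as non-geometric: the $\su(n)$ node with a loop, and the frozen $\su(n)$ node with a symmetric hypermultiplet. We determine for which $n$ they admit a smooth genus one fibered Calabi-Yau threefold. For $n\ge3$ the loop turns out to stand for two inequivalent twists, one of which is missing from the existing lists. We construct smooth threefolds for the new twist in all gauge-theoretic phases and match their intersection numbers to the prepotential. For $n\le2$ the same threefolds describe the previously known loop theories, with one mass fixed to a quarter of the KK scale. Conversely, we prove that no smooth genus one fibered threefold describes the known loop node with $n\ge3$, or the frozen node, throughout its Coulomb branch, whatever the masses. For $n=2$ the same argument excludes every other value of the fixed mass.
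\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Circle compactifications of $6d$ SCFTs, known as $5d$ KK theories, are the starting points of the geometric classification of $5d$ SCFTs \cite{JKKV,Bh19}. That program needs a Calabi-Yau threefold for each KK theory. Bhardwaj, Jefferson, Kim, Tarazi and Vafa \cite{BJKTV} labeled the twisted compactifications by graphs and assembled a genus one fibered threefold from the nodes and edges of the graph. Two kinds of nodes resisted this treatment. The \emph{loop node} appears when the twist exchanges two adjacent $\su(n)$ nodes. The \emph{frozen node} $\su(\widehat n)^{(1)}$ carries a symmetric and $n-8$ fundamentals. For both, the proposed surfaces contain curves that cannot be BPS particles, and they were offered only as an algebraic substitute for a geometry. Whether some other smooth threefold exists was not determined.

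Later work has kept these nodes outside smooth geometry. The algebraic description was used to derive dualities in \cite{BZ,Bh22}, and the further twists found in \cite{More} are of other kinds. Brane webs with an O$7^+$ plane give BPS spectra and Seiberg-Witten curves of loop theories \cite{HKLTY,KKKL,HKLY}, and their M-theory duals are expected to involve frozen singularities \cite{JKKV,KKKL}. The toric genus one fibrations of \cite{AOR} do not cover twists that permute tensor multiplets.

In this paper we settle the existence question for both nodes. Let $R$ be the radius of the circle and $\mu$ the mass of the symmetric hypermultiplet at the node. We call a KK theory \emph{geometric} if all of its gauge-theoretic phases have a smooth genus one fibered model, in the sense of Section \ref{GF}. Our results are as follows.
\begin{itemize}
\item The quivers that give rise to a loop have two reflection symmetries, $P_S$ and $P_A$. The twist studied in \cite{BJKTV} is $P_S$. The twist by $P_A$ produces a massive adjoint instead of a symmetric. For $n\ge3$ it gives an infinite family of KK theories that are absent from \cite{BJKTV,More}.
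\item Every theory twisted by $P_A$ is geometric, for all values of its masses. The threefolds are given by explicit charts.
\item For $n\le2$, the twist $P_A$ equals $P_S$ with $\mu=1/4R$. Hence every loop theory of \cite{BJKTV} with $n\le2$ is geometric at this mass. Examples are $\mathfrak{sp}(k)_\pi$ with a massive adjoint and $\su(2k+1)_0+\Sym+\Asym$.
\item A theory containing the frozen node, or the $P_S$ loop node with $n\ge3$, is not geometric for any masses. For the loop node with $n=2$ it is geometric only if $\mu\equiv\pm1/4R$ modulo $1/R$.
\end{itemize}

Our threefolds are free $\Z_4$ quotients of genus one fibrations over a resolved $A_{2k}$ singularity, and the ingredients have a history. The covering fibrations are degenerations of Mumford type \cite{Mumford}, whose toric examples describe untwisted compactifications \cite{HIV,HKLV}. Combining an outer automorphism of an ALE space with a translation is the idea behind the constructions with sixteen supercharges in \cite{Vafa,Witten}, where there are no degenerate fibers. Free quotients with multiple fibers were studied in F-theory in \cite{AGGO}. What we add is a twisted periodicity of the degenerate fibers, which works for every allowed quiver, and the identification of the resulting theories.

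The negative results use the gravitational Chern-Simons levels in addition to the prepotential. Together they fix $\chi(\cO_S)$ for each compact surface $S$. We show that $\chi(\cO_S)=1$ whenever the ruling of $S$ is small, whereas a light symmetric requires $\chi(\cO_S)=0$.

Section \ref{SKK} describes the exceptional theories and the two twists, and Section \ref{PP} computes their Chern-Simons couplings. The threefolds are constructed in Section \ref{GKK} and the obstruction is proved in Section \ref{NG}. Section \ref{conc} lists what remains open. Appendix \ref{back} states the standard results that we use. Appendices \ref{check} and \ref{comp} test the threefolds against known $5d$ descriptions.

\section{Structure of the exceptional KK theories}\label{SKK}

\subsection{Quivers with a loop}

A loop comes from two adjacent $\su(n)$ nodes of self-pairing two that are exchanged by the twist. In the classification of $6d$ SCFTs \cite{HMRV,Bh6d}, the only graphs with such a symmetry are the chains
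\be\label{chain}
\overset{\su(n_k)}{2}-\cdots-\overset{\su(n_1)}{2}-\overset{\su(n_1)}{2}-\cdots-\overset{\su(n_k)}{2}\,,\qquad n_1=n .
\ee
We label the nodes $-k,\dots,-1,1,\dots,k$. The nodes $\pm i$ each carry
\be
N_i=2n_i-n_{i-1}-n_{i+1}\ge0
\ee
additional fundamentals, where $n_0:=n_1$ and $n_{k+1}:=0$. It follows that $n_1\ge\dots\ge n_k$ and $\sum_{i>0}N_i=n_k$. The folded pairing $\Omega^{ij}$, $1\le i,j\le k$, has non-zero entries
\be
\Omega^{11}=1,\qquad \Omega^{ii}=2\quad(i>1),\qquad \Omega^{i,i+1}=\Omega^{i+1,i}=-1 .
\ee

\subsection{Two reflections}

Let $(Q,\wt Q)$ be the central hypermultiplet. Here $Q$ is an $n\times n$ matrix transforming as $Q\to g_1Qg_{-1}^{-1}$, and $\wt Q\to g_{-1}\wt Qg_1^{-1}$. The chain can be reflected with or without charge conjugation:\footnote{For twists of $5d$ SCFTs by quiver reflections and charge conjugation, see \cite{Zafrir}.}
\begin{align}
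P_S:&\quad A_i\leftrightarrow-A_{-i}^T, & (Q,\wt Q)&\to(Q^T,\wt Q^T),\\
P_A:&\quad A_i\leftrightarrow A_{-i}, & (Q,\wt Q)&\to(\wt Q,-Q).
\end{align}
In both cases the remaining hypermultiplets of the two halves are exchanged. The minus sign in $P_A$ is needed to preserve the holomorphic symplectic form $\operatorname{tr}dQ\wedge d\wt Q$, and hence supersymmetry. Thus $P_A$ has order four. In F-theory it is realized by the isometry (\ref{g}) of the base, which permutes the seven-brane stacks.

The graph of \cite{BJKTV} records the product of outer automorphisms along each orbit of nodes. This product is trivial for both reflections, so they have the same graph. To turn one into the other by a change of basis, one would conjugate half of the quiver. For $n\ge3$ this changes the representation of $Q$ and is not a symmetry.

\subsection{Spectrum}\label{spec}

With either twist, the fields of nodes $i$ and $-i$ combine into one set of fields on a circle of radius $2R$. Their KK spacing is
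\be
\delta=\frac1{2R}\,.
\ee
Let $t_{a,i}$, $1\le a\le n_i$, be the eigenvalues of the Wilson line of node $i>0$. The traces $\sum_at_{a,i}$ are not dynamical, and we use them to encode the bifundamental masses. Let $m_{f,i}$ be the flavor masses. For $P_A$ the real masses of the perturbative states are, with $l\in\Z$,
\begin{align}
\text{vectors:}&\quad t_{a,i}-t_{b,i}+l\delta,\\
\text{outer hypers:}&\quad t_{a,i}-t_{b,i+1}+l\delta,\qquad t_{a,i}-m_{f,i}+l\delta,\\
\text{central hyper:}&\quad t_{a,1}-t_{b,1}+\tfrac12\delta+2l\delta\qquad(\text{all }a,b).\label{adj}
\end{align}
The last line holds because $P_A$ has eigenvalues $\pm i$ on $(Q,\wt Q)$. It describes an adjoint and a singlet with momentum in $(\Z+\frac14)/R$.

For $P_S$, the symmetric part of $Q$ is periodic and the antisymmetric part is antiperiodic. The phase rotation of $Q$ commutes with $P_S$ and provides a mass $\mu$, defined modulo $2\delta$. Taking $t_a=t_{a,1}$ traceless, (\ref{adj}) is replaced by
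\be\label{sym}
2t_a+\mu+2l\delta,\qquad t_a+t_b+\mu+l\delta\quad(a<b).
\ee
For $n\ge3$, (\ref{adj}) and (\ref{sym}) contain different weights, so the two twists are inequivalent.

For $n\le2$ all $n_i$ are at most two, and charge conjugation acts on the gauge fields as a gauge transformation. The central hypermultiplet is then a doublet of a flavor $SU(2)$. On it, $P_A$ and $P_S$ differ by an element of this $SU(2)$ with eigenvalues $\pm i$. Therefore
\be\label{equal}
P_A\ =\ P_S\ \text{ at }\ \mu=\delta/2\qquad(n\le2),
\ee
as one also sees by comparing (\ref{adj}) with (\ref{sym}).

Finally, the frozen node has self-pairing one and KK spacing $\delta=1/R$. Its symmetric gives the masses $t_a+t_b+\mu+l\delta$ with $a\le b$.

\section{Prepotential for the exceptional KK theories}\label{PP}

\subsection{Prepotential}

We need the prepotential for Wilson lines of any size, so we keep all KK modes, as in \cite{BG,GK}. Let $b_r$ be the function of period one that equals the Bernoulli polynomial $B_r$ on $[0,1)$. Zeta function regularization gives
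\be
\sum_{l\in\Z}|x+l\Delta|^3=-\tfrac12\Delta^3\,b_4(x/\Delta).
\ee
A root of mass $x$ contributes $|x|^3/12$ to the prepotential, and a hypermultiplet contributes $-|x|^3/12$ \cite{IMS}. For the twist $P_A$ this yields
\begin{align}\label{F}
\cF={}&\frac\delta2\sum_{i,j}\Omega^{ij}\psi_i\psi_j
+\frac{\delta^3}{48}\sum_{a,b}b_4\Big(\frac{t_{a,1}-t_{b,1}}\delta+\frac12\Big)\nonumber\\
&-\frac{\delta^3}{24}\sum_{i,a}\Big[\sum_b b_4\Big(\frac{t_{a,i}-t_{b,i}}\delta\Big)-\sum_b b_4\Big(\frac{t_{a,i}-t_{b,i+1}}\delta\Big)-\sum_f b_4\Big(\frac{t_{a,i}-m_{f,i}}\delta\Big)\Big].
\end{align}
For the tower (\ref{adj}) we used that $b_4$ is even and that $b_4(2y)=8b_4(y)+8b_4(y+\frac12)$. The first term is classical. The gauge invariant tensor scalar $\psi_i$ is related to the $5d$ vector multiplet scalar $\phi_{0,i}$ by
\be
\psi_i=\phi_{0,i}+\frac1{2\delta}\sum_at_{a,i}^2 ,
\ee
up to a choice of origin. The cross term in $\psi_i\psi_j$ is the tree-level prepotential of \cite{BJKTV}. The quartic terms in (\ref{F}) cancel by the Green-Schwarz mechanism.

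\subsection{Shifting the prepotential}

By large gauge transformations we can arrange that
\be
t_{0,i}:=t_{n_i,i}-\delta\ <\ t_{1,i}\ <\dots<\ t_{n_i,i}.
\ee
The eigenvalues cut the circle $\mathbb R/\delta\Z$ into arcs $I_{a,i}=(t_{a,i},t_{a+1,i})$, $0\le a<n_i$. The length $w_{a,i}$ of an arc is the mass of the W-boson of an affine simple root.

Let $\partial_{a,i}$ be the direction in the Coulomb branch that moves both ends of $I_{a,i}$ outwards at unit speed and, if $a=0$, also increases $\phi_{0,i}$ at unit speed. For $n_i=1$ it only increases $\phi_{0,i}$. These are the coordinate directions after the shift of \cite{BJKTV}. They satisfy $\partial_{a,i}\psi_j=\delta_{ij}w_{a,i}/\delta$.

Let $\cT_i$ be the list of the $2n_i$ numbers $t_{b,i-1}$, $t_{b,i+1}$, $m_{f,i}$, where for $i=1$ the $t_{b,i-1}$ are replaced by $t_{b,1}+\delta/2$. Define
\be\label{h}
h_i(t)=\sum_j\Omega^{ij}\psi_j-\delta\sum_{b=1}^{n_i}b_2\Big(\frac{t-t_{b,i}}\delta\Big)+\frac\delta2\sum_{s\in\cT_i}b_2\Big(\frac{t-s}\delta\Big).
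\ee
We claim that the monopole string tensions are
\be\label{tension}
\partial_{a,i}\cF=\int_{I_{a,i}}h_i(t)\,dt .
\ee
Indeed, the classical term contributes $w_{a,i}\sum_j\Omega^{ij}\psi_j$. Since $b_r'=rb_{r-1}$ and $b_3(0)=b_3(\frac12)=0$, the derivative of the one-loop terms with respect to $t_{c,i}$ is $G_i(t_{c,i})$, where
\be
G_i(t)=-\frac{\delta^2}3\sum_bb_3\Big(\frac{t-t_{b,i}}\delta\Big)+\frac{\delta^2}6\sum_{s\in\cT_i}b_3\Big(\frac{t-s}\delta\Big).
\ee
They contribute $G_i(t_{a+1,i})-G_i(t_{a,i})$, which is the integral of the last two terms of (\ref{h}).

The function $h_i$ has period $\delta$. It is piecewise linear, because the terms quadratic in $t$ cancel. Its slope jumps by $+2$ at each $t_{b,i}$ and by $-1$ at each $s\in\cT_i$. Differentiating (\ref{h}) at fixed $t$ gives
\be\label{dh}
\partial_{a,i}h_j(t)=(2\delta_{ij}-\delta_{|i-j|,1})\,\mathbf 1_{I_{a,i}}(t)-\delta_{i1}\delta_{j1}\,\mathbf 1_{I_{a,i}}(t+\delta/2),
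\ee
where $\mathbf 1_I$ is the periodic indicator function of $I$.

Using $b_1(y)=y-\lfloor y\rfloor-\frac12$, one finds that the slopes of $h_i$ are integers exactly when
\be\label{quant}
2\sum_bt_{b,i}-\sum_{s\in\cT_i}s\ \in\ \delta\Z .
\ee
This is the usual restriction of the holonomy to the true flavor group. For $n_i\ge3$, (\ref{tension}) and (\ref{dh}) show that the slopes differ by integers from the Chern-Simons level $\partial_{a,i}\partial_{a+1,i}^2\cF$, so (\ref{quant}) is level quantization. For $n_i=2$ it reflects the reduction of $\so(8)$ to $\so(7)$ \cite{OSTY}. For $n_i=1$ it fixes the auxiliary parameter $t_{1,i}$. After removing an overall shift, $n_k-1$ masses remain free.

\subsection{Gravitational couplings}\label{grav}

Consider a node $\su(n)^{(1)}$ with $n\ge2$ in any of the theories of Section \ref{SKK}, and drop the index $i$. Let $k_a=\partial_a^3\cF$, and let $c_a$ be the level of the mixed gravitational Chern-Simons term in the same direction. In M-theory these are $S_a^3$ and $c_2\cdot S_a$, where $S_a$ is the corresponding surface. By Riemann-Roch, a geometry must satisfy
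\be
\chi(\cO_{S_a})=\chi_a:=\tfrac1{12}(2k_a+c_a).
\ee

A hypermultiplet of charge $q$ and mass $x$ contributes $-\frac12q^3\sgn x$ to $k_a$ and $q\sgn x$ to $c_a$, and each root contributes the opposite \cite{BGH,KKKL}. The classical couplings are even under the Weyl reflection of the $\su(2)$ restored at $w_a=0$, so they contribute to neither level. Hence
\be
\chi_a=\frac1{12}\Big(\sum_{\rm roots}-\sum_{\rm hypers}\Big)(q^3-q)\sgn x ,
\ee
where the sum is taken over one multiplet of this $\su(2)$ at a time. Singlets and doublets drop out. A triplet contributes $\pm1$ if its two charged states have masses of opposite sign, and zero otherwise. Since $0<w_a<\delta$, exactly one vector triplet contributes. Counting the hypermultiplet triplets in Section \ref{spec} gives
\be\label{chi}
\chi_a=\begin{cases}
0\ \text{ if } w_a>\delta/2,\quad 1\ \text{ if } w_a<\delta/2, & \text{loop node with }P_A,\\
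1-\#\big(I_a\cap(-\frac\mu2+\delta\Z)\big), & \text{loop node with }P_S,\\
1-\#\big(I_a\cap(-\frac\mu2+\frac\delta2\Z)\big), & \text{frozen node},\\
1, & \text{nodes }i>1\text{ of (\ref{chain})}.
\end{cases}
\ee
For a node with $n_i=1$ both levels vanish, because a $6d$ tensor of self-pairing two has no gravitational Green-Schwarz coupling. Such a node has $\chi=0$.

\section{Geometries associated to the twist $P_A$}\label{GKK}

\subsection{General features}\label{GF}

A \emph{smooth model} of a KK theory at a point of its Coulomb branch is a K\"ahler threefold $X$ with trivial canonical bundle and the following properties.
\begin{itemize}
\item[(G1)] There is a proper surjection $\pi:X\to B$ whose general fiber is a connected curve of genus one. The base $B$ is a normal surface with a proper bimeromorphic map $\beta:B\to Z$ to a normal Stein surface. The compact irreducible surfaces in $X$ are in bijection with the directions $\partial_{a,i}$. Each such surface $S_{a,i}$ maps onto a curve in $B$.
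\item[(G2)] The general fiber of $S_{a,i}$ over that curve consists of rational curves $f_{a,i}$. They satisfy $-S_{b,j}\cdot f_{a,i}=\delta_{ij}A_{ab}$, where $A$ is the affine Cartan matrix of node $i$ ($A=0$ for $n_i=1$).
\item[(G3)] There is a K\"ahler class $J$ with $J\cdot f_{a,i}=w_{a,i}$. The triple intersections of the $S_{a,i}$ are the third derivatives of $\cF$, and the numbers $c_2\cdot S_{a,i}$ are the gravitational levels.
\end{itemize}
These are the matching conditions of \cite{BJKTV}, supplemented by the condition on $c_2$. We allow the surfaces to be arbitrarily singular and to meet non-transversely. We also allow multiple fibers and a singular base.

A KK theory with given masses is \emph{geometric} if it has a smooth model for all generic Wilson lines and sufficiently large tensor scalars. In this section we show that all $P_A$ theories are geometric. We fix masses obeying (\ref{quant}) and a point of the Coulomb branch where all $h_i$ are positive and no charged perturbative state is massless.

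\subsection{The covering threefold}

Let $\wt B$ be the minimal resolution of a small ball in $\C^2$ modulo $\Z_{2k+1}\subset SU(2)$. Its exceptional curves $C_{-k},\dots,C_{-1},C_1,\dots,C_k$ form a chain. Line bundles on $\wt B$ are classified by their degrees on these curves, and all degrees occur. The map
\be\label{g}
g:(z_1,z_2)\mapsto(z_2,-z_1)
\ee
induces an automorphism of $\wt B$ of order four. It preserves the holomorphic two-form $\omega$ and sends $C_i$ to $C_{-i}$. The group it generates acts freely away from the $C_i$.

For each flavor of node $i>0$, choose a smooth disc $Y_{f,i}$, closed in $\wt B$, that meets $C_i$ transversely at a general point and misses the other compact curves. Consider the pairs
\be\label{branes}
\big(t_{a,i}+l\delta/2,\ g^lC_i\big),\qquad\big(m_{f,i}+l\delta/2,\ g^lY_{f,i}\big),
\ee
where $i>0$, $1\le a\le n_i$ and $l\in\Z$. We list them as $(t_j,W_j)$, $j\in\Z$, with $t_j$ non-decreasing and
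\be
t_{j+M}=t_j+\delta/2,\qquad W_{j+M}=gW_j,\qquad M=\sum_{i>0}(n_i+N_i).
\ee
Two entries with intersecting curves have different positions, since otherwise a state would be massless.\footnote{Neutral states at such intersections have mass at least $\delta/2$. For the singlet in (\ref{adj}) this is explicit. The others occur only when all $n_i=1$, and then it follows from (\ref{quant}).} One can picture the entries as D6-branes wrapping the $W_j$ at positions $t_j$ on a line.

Set $h_{-i}(t)=h_i(t+\delta/2)$. The slope jumps found after (\ref{tension}) say that entry $j$ changes the slope of $h_i$ by $-W_j\cdot C_i$, for either sign of $i$. The slopes are integers, so there are line bundles $L_j$ on $\wt B$ with
\be\label{L}
L_j=L_{j-1}\otimes\cO(W_j),\qquad L_j\cdot C_i=-h_i'(t)\quad\text{for }t_j<t<t_{j+1}.
\ee
Let $s_j$ be the canonical section of $\cO(W_j)$ and define
\be
U_j=\{(u_j,v_j)\in L_j\oplus L_{j-1}^{-1}\ :\ u_jv_j=s_j\}.
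\ee
This threefold is smooth because $W_j$ is smooth. Glue $\{u_j\ne0\}\subset U_j$ to $\{v_{j+1}\ne0\}\subset U_{j+1}$ by $u_jv_{j+1}=1$, and call the result $X_\infty$. For $j<j'$ the induced gluing has the closed graph $u_js_{j+1}\cdots s_{j'-1}v_{j'}=1$, so $X_\infty$ is Hausdorff. The forms $\omega\wedge du_j/u_j$ agree on overlaps and define a nowhere vanishing holomorphic three-form.

Away from the $W_j$, the fiber of $X_\infty\to\wt B$ is $\C^*$. Over any other point $b$ it is an infinite chain of rational curves, with one node $u_j=v_j=0$ for each $j$ such that $b\in W_j$.

\subsection{The quotient and the genus one fibration}

By (\ref{L}), the bundles $g^*L_{j+M}$ and $L_j$ have the same degrees. Choose an isomorphism between them for one $j$. It induces isomorphisms for all $j$ that respect the $s_j$. We obtain an automorphism $\hat g$ of $X_\infty$ which covers $g$, maps $U_j$ to $U_{j+M}$ and preserves the three-form. Our threefold is
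\be
X=X_\infty/\langle\hat g\rangle .
\ee
We show in two steps that it is smooth and genus one fibered.

First, $\hat g^4$ covers the identity and trivializes $L_{j+4M}\otimes L_j^{-1}$. The product of $4M$ consecutive $s_j$ is therefore a holomorphic function $q$ on $\wt B$. It vanishes on the $C_i$, so we may shrink $\wt B$ until $|q|<1$. Locally on $\wt B$ we can then choose $\hat g^4$-invariant trivializations of the $L_j$ in which all $|s_j|<1$. The sets $\{|u_j|\le1,|v_j|\le1\}$ are proper over the base, form a locally finite cover, and are shifted by $\hat g^4$. Hence $X_4=X_\infty/\langle\hat g^4\rangle$ is a manifold, proper over $\wt B$. Its fibers are the tori $\C^*/q^\Z$ and cycles of rational curves.

Second, the remaining $\Z_4$ acts freely on $X_4$. It suffices to check $\hat g^2$. A fixed point would lie over a point of some $C_i$, where the fiber is a cycle whose nodes are labeled by indices $j$ modulo $4M$. The map $\hat g^2$ shifts these labels by $2M$. It moves every node and every component, so it has no fixed point.

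Thus $X$ is smooth, has trivial canonical bundle, and is genus one fibered over $B=\wt B/\Z_4$. The base has one $A_3$ point and $k$ points of type $A_1$, and the fibers over these points are multiple.

\subsection{Surfaces and the K\"ahler class}

Let $j<j'$ be consecutive entries with $W_j=W_{j'}=C_i$. The fiber components over $C_i$ between these two nodes sweep out a compact surface $\wt S\subset X_\infty$. It is $\{v_j=0\}$ in $U_j$, it is $\{u_{j'}=0\}$ in $U_{j'}$, and it is the whole preimage of $C_i$ in the charts in between. So $\wt S$ is a smooth rational ruled surface. It has two disjoint sections $\sigma_j$ and $\sigma_{j'}$, of self-intersection $L_j\cdot C_i$ and $-L_{j'-1}\cdot C_i$. It has one blowup for each intermediate $W_l$ that meets $C_i$.

Modulo $\hat g$ there is one such surface for each arc $I_{a,i}$. Their images $S_{a,i}$ are all the compact surfaces in $X$. A general fiber of $\wt S$ has intersection $-2$ with $\wt S$ and $+1$ with the two adjacent surfaces over $C_i$, and it misses the others. This proves (G1) and (G2).

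We now construct a K\"ahler class with
\be\label{vol}
J\cdot\sigma_j=h_i(t_j),\qquad J\cdot(\text{fiber component from node }l\text{ to node }l')=t_{l'}-t_l .
\ee
Suppose first that all $t_j$ and $h_i(t_j)$ are integers. By (\ref{L}) there are line bundles $P_j$ on $\wt B$ with
\be
P_j\cdot C_i=h_i(t_j),\qquad P_j=P_{j+1}\otimes L_j^{\,t_{j+1}-t_j}.
\ee
Pull $P_j$ back to $U_j$ and glue consecutive charts with the transition function $u_j^{\,t_{j+1}-t_j}$. The resulting line bundle has the degrees (\ref{vol}). It descends to $X$ because $g^*P_{j+M}\cong P_j$.

The rescaling of the $u_j$ defines a $\C^*$ action on $\wt S$. Every curve in $\wt S$ degenerates under it to a sum of invariant curves, which are the fiber components and the two sections. These all have positive degree, so the bundle is ample on $\wt S$ by Kleiman's criterion. It is therefore ample on the central fiber of $X\to Z$, and relatively ample after shrinking $Z$. In particular $X$ is K\"ahler.

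For general real data, note that $\delta$, $t_j$ and $h_i(t_j)$ are constrained only by linear equations and inequalities with integer coefficients, once the $L_j$ and the ordering are fixed. The data are thus a positive combination of integral solutions, and we take the same combination of the ample classes. The general fiber of $\pi$ has volume $2\delta=1/R$, as required of the KK mode.

\subsection{Triple intersection numbers and the prepotential}

We first show that
\be\label{dJ}
\partial_{a,i}J=-S_{a,i}
\ee
on compact curves. The preimage of $S_{a,i}$ in $X_\infty$ is the sum of the translates of one surface $\wt S$ as above. By adjunction, $-\wt S$ has the following degrees on invariant curves.
\begin{itemize}
\item On a fiber component, the degree is the rate at which its length changes when $t_j$ and $t_{j'}$ move outwards.
\item On $\sigma_j$ and $\sigma_{j'}$, the degrees are $L_{j-1}\cdot C_i$ and $-L_{j'}\cdot C_i$. These are the outward slopes of $h_i$ just outside the arc.
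\item On a section $\sigma_l$ over $C_{i'}$ with $j<l<j'$, the degree is $-C_i\cdot C_{i'}$. On all other sections it is zero.
\end{itemize}
By (\ref{dh}), the sums of these degrees over the translates are the derivatives of the volumes (\ref{vol}). This proves (\ref{dJ}).

Next we compute the volume of $\wt S$. Write $w=t_{j'}-t_j$, and blow $\wt S$ down to a Hirzebruch surface away from $\sigma_j$. The exceptional classes have volumes $t_{j'}-t_l$, where $l$ runs over the blowups. Hence
\be
\tfrac12J^2\cdot\wt S=h_i(t_j)\,w-\tfrac12(L_j\cdot C_i)\,w^2-\tfrac12\sum_l(t_{j'}-t_l)^2=\int_{t_j}^{t_{j'}}h_i(t)\,dt .
\ee
Comparing with (\ref{tension}), we obtain
\be\label{match}
\tfrac12J^2\cdot S_{a,i}=\partial_{a,i}\cF
\ee
throughout the phase. Two more derivatives and (\ref{dJ}) give the equality of all triple intersections with the Chern-Simons levels. Equation (\ref{match}) also matches the dependence of the tensions on $R$ and on the masses.

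It remains to match $c_2\cdot S_{a,i}$, or equivalently $\chi(\cO_{S_{a,i}})$. Suppose $n_i\ge2$. The surface $\wt S$ meets one of its translates only if $i=1$ and its arc overlaps the arc shifted by $\delta/2$, that is, if $w>\delta/2$. If this does not happen, then $S_{a,i}\cong\wt S$ has $\chi=1$. If it does, then $S_{a,1}$ is obtained from $\wt S$ by gluing two disjoint rational curves transversely. They are the first and last components of the fiber over $C_1\cap C_{-1}$. In this case $\chi=1-\chi(\cO_{\bP^1})=0$. Both results agree with (\ref{chi}).

If $n_i=1$, then $S_{a,i}$ is the free $\Z_4$ quotient of the preimage of $C=C_i\cup C_{-i}$ in $X_4$. The relative dualizing sheaf of $X_4\to\wt B$ is trivial, so this preimage has $\chi=\chi(\cO_C)-\chi(\cO_C)=0$, as required.

This completes the proof of (G3). Every $P_A$ theory is therefore geometric. By (\ref{equal}), so is every loop theory of \cite{BJKTV} with $n\le2$ at $\mu=1/4R$.

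\subsection{An example}

The simplest new theory has $k=1$ and $n=3$. Take the $t_a$ close to zero and the three masses close to $\delta/2$. Then $S_1$ and $S_2$ are copies of $\bF_1$, glued along their $(-1)$-curves. The normalization of $S_0$ is $\bF_3$ with six blowups. Three of these lie in one fiber, which becomes a chain with self-intersections $(-1,-2,-2,-1)$. The two ends of the chain are glued to each other, and its two middle curves are glued to fibers of $S_1$ and $S_2$. The two $(-3)$-sections of $S_0$ are glued to $(+1)$-sections of $S_1$ and $S_2$. One finds
\be
\begin{aligned}
\Big(\sum_a\phi_aS_a\Big)^3={}&-4\phi_0^3+8\phi_1^3+8\phi_2^3+9\phi_0^2(\phi_1+\phi_2)-15\phi_0(\phi_1^2+\phi_2^2)\\
&-3\phi_1\phi_2(\phi_1+\phi_2)+6\phi_0\phi_1\phi_2 .
\end{aligned}
\ee
In this phase all hypermultiplets are heavy. The prescription of \cite{BJKTV} for pure $\su(3)$ with $\Omega=1$ gives
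\be
6\cF=6\phi_0(\phi_1^2+\phi_2^2-\phi_1\phi_2)+8\phi_1^3+8\phi_2^3-3\phi_1\phi_2(\phi_1+\phi_2),
\ee
and the shift $\phi_{1,2}\to\phi_{1,2}-\phi_0$ turns this into the previous expression.

\section{KK theories without a smooth geometry}\label{NG}

\subsection{The obstruction}

Consider a node $\su(n)^{(1)}$ with $n\ge2$ and folded self-pairing one, in a KK theory with a smooth model. Let $D=\sum_aS_a$ be the sum of its surfaces, and note that $\delta=\sum_aJ\cdot f_a$. The divisor $D$ corresponds to the direction $\sum_a\partial_a=\partial/\partial\phi_0$. The classical prepotential therefore gives
\be\label{DSS}
D\cdot S_a^2=2 .
\ee
We will prove that (G1), (G2) and (\ref{DSS}) imply
\be\label{claim}
J\cdot f_a<\delta/2\quad\Longrightarrow\quad\chi(\cO_{S_a})=1 .
\ee
The threefolds of Section \ref{GKK} show that the threshold $\delta/2$ cannot be raised.

Let us first draw the consequences. For the $P_S$ loop node and for the frozen node, (\ref{chi}) gives $\chi_a=0$ whenever the arc $I_a$ is shorter than $\delta/2$ and contains $-\mu/2$. By (\ref{claim}), there is no smooth model at such a point of the Coulomb branch.
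\begin{itemize}
\item For $n\ge3$, such points form a non-empty open set for every choice of masses. One places two eigenvalues close to $-\mu/2$, on opposite sides of it, and uses the remaining eigenvalues to cancel the trace. These theories are never geometric.
\item For $n=2$, the two arcs are centered at $0$ and $\delta/2$, and their lengths are $w$ and $\delta-w$ with $w$ arbitrary in $(0,\delta)$. An arc shorter than $\delta/2$ can contain $-\mu/2$ unless $\mu\equiv\pm\delta/2$ modulo $2\delta$. The two signs are related by the flavor Weyl group. Together with Section \ref{GKK}, this shows that the theory is geometric if and only if $\mu\equiv\pm1/4R$ modulo $1/R$.
\end{itemize}
The gravitational levels are essential here. The towers $2t_a+\mu+2l\delta$ in (\ref{sym}) contribute to $\cF$ exactly as eight fundamentals do, a familiar property of the O$7^+$ plane \cite{HKLY}. So the cubic levels of the $P_S$ loop node equal those of $\su(n)$ with an antisymmetric on a $(-1)$-curve.

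In the proof of (\ref{claim}) we write $S=S_a$ and $f=f_a$. The strategy is to show that $S$ is fibered over $\bP^1$ and that $R^1\pi_*\cO_S=0$. The facts (A1)--(A4) are stated in Appendix \ref{back}.

\subsection{Local structure of the fibration}

Adjacent surfaces meet along curves that are not contracted by $\pi$, so all the $S_b$ map onto the same curve $\Gamma\subset B$. Restrict $\pi$ to a general disc transverse to $\Gamma$. The result is a smooth genus one fibered surface with trivial canonical bundle. On it, $D$ cuts out a reduced divisor in the central fiber, and this divisor has square zero by (G2). By (A1) it is the entire fiber. Hence $D=\pi^*\Gamma$.

Since the Cartan matrix is symmetric, the fiber contains the same number $r$ of copies of each $f_b$. There are two cases. In the \emph{multiplicative} case the fiber has type $I_{rn}$. In the \emph{additive} case it has type $III$ or $IV$, and $r=1$.

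Now fix any $b\in\Gamma$. All fibers of $\pi$ are curves by (G1), so a general smooth surface germ through a point of $\pi^{-1}(b)$ is finite over $B$. By (A2), a neighborhood of $b$ is $U'/G$, where $U'\subset\C^2$ is a ball and $G$ is a finite group acting freely away from the origin. Let $X'$ be the normalization of $X\times_BU'$. The map $X'\to X$ is unramified outside a curve, hence unramified by purity of the branch locus. So $G$ acts freely on $X'$, and $\pi':X'\to U'$ is a flat fibration of a smooth K\"ahler threefold with trivial canonical bundle.

Let $F$ be the scheme-theoretic fiber of $\pi'$ over the origin, so that $\omega_F\cong\cO_F$. The trace map $R^1\pi'_*\omega_{X'/U'}\to\cO_{U'}$ is surjective and generically injective. By (A3) it is an isomorphism. Base change in top degree and Serre duality give
\be\label{h0}
R^1\pi'_*\cO_{X'}\cong\cO_{U'},\qquad h^0(\cO_F)=h^1(\cO_F)=1 .
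\ee
If $T\subsetneq F$ is a closed subscheme, then $H^1(\cO_T)$ is dual to the space of functions on $F$ annihilated by the ideal of $T$. All functions on $F$ are constant, so
\be\label{proper}
H^1(\cO_T)=0 .
\ee

Let $\Gamma'\subset U'$ and $S'\subset X'$ be the preimages of $\Gamma$ and $S$. Let $m$ be the multiplicity of $\Gamma'$ at the origin. We claim that
\be\label{key}
(R^1\pi_*\cO_S)_b\ne0\quad\Longrightarrow\quad m\,(J\cdot f)\ge\delta .
\ee
The sheaf $\cO_S$ is locally a direct summand of the direct image of $\cO_{S'}$. So the hypothesis and base change give $H^1(\cO_{S'\cap F})\ne0$. By (\ref{proper}), $F\subset S'$ as schemes. For a general line $\ell$ through the origin of $U'$, the cycle $S'\cdot\pi'^*\ell-[F]$ is then effective. A nearby parallel line meets $\Gamma'$ in $m$ general points, so $S'\cdot\pi'^*\ell$ has volume $mr\,(J\cdot f)$. The fiber $F$ has volume $r\delta$. This proves (\ref{key}).

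\subsection{Multiplicative fibers}

We show that $m\le2$ at every point of $\Gamma$, and that $S$ is fibered over $\bP^1$.

Let $\nu:\wt S\to S$ be the minimal resolution of the normalization, and let $\varpi:\wt S\to\Sigma$ be its ruling by the curves $f$. By (A4),
\be\label{adjn}
\nu^*D=K_{\wt S}+\Theta+\nu^*(D-S)=K_{\wt S}+H+E ,
\ee
where $\Theta\ge0$. The divisor $\Theta$ is vertical because $S\cdot f=-2$. The horizontal part $H$ meets a general fiber in the two nodes of the cycle $I_{rn}$ that lie on it. The divisor $E\ge\Theta$ is integral and vertical. Since $D=\pi^*\Gamma$, the class $\nu^*D$ is numerically a multiple of $f$. Equation (\ref{DSS}) fixes the multiple:
\be\label{minusf}
\nu^*D\equiv-f .
\ee

Choose a coordinate $u$ on the generic fiber whose zero and pole are the two points of $H$. It exists after at most a double cover of $\Sigma$, and it is unique up to $u\to c\,u^{\pm1}$ with $c$ a function on the base. Let $z$ be a local coordinate at $p\in\Sigma$, and let $F_p=\varpi^*p$. Then
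\be
\eta=dz\wedge\frac{du}u=z\,\frac{dz}z\wedge\frac{du}u
\ee
is well defined near $F_p$ up to sign. Write its divisor as $-H+V_p$, where $V_p$ is a $\mathbb Q$-divisor supported on $F_p$. A wedge of logarithmic differentials has at most a simple pole along any curve, and this property is unaffected by finite covers. Therefore
\be\label{V}
V_p\ \ge\ F_p-(F_p)_{\rm red}\ \ge\ 0 .
\ee

Replacing $dz$ by a global meromorphic one-form gives $K_{\wt S}+H\equiv\varpi^*K_\Sigma+\sum_pV_p$. Let $E_p$ be the part of $E$ over $p$. By (\ref{adjn}) and (\ref{minusf}), $V_p+E_p$ has degree zero on every component of $F_p$. By (A1) it equals $d_pF_p$ for some $d_p\ge0$. Now (\ref{minusf}) reads
\be
2g(\Sigma)-2+\sum_pd_p=-1 .
\ee
Hence $\Sigma=\bP^1$ and $\sum_pd_p=1$. From (\ref{V}) we also have
\be
E_p\le(d_p-1)F_p+(F_p)_{\rm red}.
\ee
Since $E_p$ is integral, it vanishes if $d_p<1$ and is reduced if $d_p=1$. We conclude that $E$ is reduced and lies in a single fiber $F_{p_0}$. This has two consequences.
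\begin{itemize}
\item Take any curve in $S\cap\pi^{-1}(b)$ and slice $D$ transversely at a general point of it. By (A4), a coefficient at most one in $E$ means that the slice is smooth or has an ordinary node. On the other hand, $\pi'^*\Gamma'$ has multiplicity at least $m$ everywhere on $F$. Thus $m\le2$.
\item The conductor divisor on the normalization of $S$ is reduced and lies over $p_0$. The local coordinate $z$ at $p_0$ vanishes on it, so $z$ lies in the conductor ideal and is a function on $S$. Thus $\varpi$ descends to a morphism $\varpi:S\to\bP^1$, and $\varpi_*\cO_S=\cO_{\bP^1}$.
\end{itemize}
If $J\cdot f<\delta/2$, then (\ref{key}) gives $R^1\pi_*\cO_S=0$. The map $\Sigma\to\Gamma$ is finite, so $R^1\varpi_*\cO_S=0$ as well. Hence $\chi(\cO_S)=\chi(\cO_{\bP^1})=1$.

\subsection{Additive fibers}

Here we show that $\Gamma\cong\bP^1$ and $m=1$.

The Leray sequence embeds the torsion sheaf $R^1\beta_*\cO_B$ in $R^1(\beta\pi)_*\cO_X$, which is torsion free by (A3). So $R^1\beta_*\cO_B=0$. Its quotient $H^1(\cO_\Gamma)$ vanishes too, and $\Gamma$ is a smooth rational curve.

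Next we show that $G$ is trivial. By (\ref{h0}) and the exponential sequence, $H^1(F,\Z)$ injects into $H^1(\cO_F)$. A non-zero class in $H^1(F,\Z)$ would thus define a section of $R^1\pi'_*\cO_{X'}$ that does not vanish at the origin. It would then be non-zero on all nearby fibers. This is impossible, because the general fiber over $\Gamma'$ is simply connected. Hence $H^1(F,\Z)=0$.

Every element of $G$ acts on $H^2(F,\Z)$ by permuting the components. Its Lefschetz number on $F$ is therefore at least one, so it has a fixed point. Since $G$ acts freely, it is trivial. Thus $\Gamma'=\Gamma$ is smooth and $m=1$.

Now (\ref{key}) gives $R^1\pi_*\cO_S=0$. Since $r=1$ and $\Gamma$ is normal, $\pi_*\cO_S=\cO_\Gamma$. Hence $\chi(\cO_S)=1$, which completes the proof of (\ref{claim}).

\section{Conclusions and future directions}\label{conc}

The status of the exceptional nodes is now as follows.
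\begin{center}
\begin{tabular}{|l|l|}\hline
Node & Geometric?\\\hline\hline
Loop, $n=1$ & Yes, at $\mu=1/4R$\\
Loop, $n=2$ & If and only if $\mu\equiv\pm1/4R$ modulo $1/R$\\
Loop with $P_A$, $n\ge3$ (new) & Yes, for all masses\\
Loop with $P_S$, $n\ge3$ & No, for any masses\\
Frozen $\su(\widehat n)^{(1)}$ & No, for any masses\\\hline
\end{tabular}
\end{center}

As in \cite{BJKTV}, we have identified threefolds with KK theories by matching their couplings. A derivation by a chain of string dualities would be welcome, as would a comparison of topological string partition functions with twisted elliptic genera. Our obstruction applies to genus one fibered threefolds, and it does not exclude descriptions with frozen singularities.

For $n=1$ we have not determined all the masses at which a smooth model exists. Because $\mu$ is tied to $1/R$ in our models with $n\le2$, they do not contain the RG flows that vary $\mu$ independently. We have also not treated the gluing rules between ordinary nodes that are marked as non-geometric in \cite{BJKTV}. Finally, it would be interesting to study the RG flows that start from the $P_A$ theories with $n\ge3$, and to see whether they reach new $5d$ SCFTs.

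\appendix

\section{Geometric background}\label{back}

We use the following standard results.
\begin{itemize}
\item[(A1)] Consider a proper fibration of a smooth surface over a curve, with connected fibers. The intersection form on the components of a fiber is negative semi-definite, and its kernel is spanned by the fiber. If the fibers have genus one and the canonical bundle is trivial, then they are non-multiple Kodaira fibers. The reduced and reducible ones have type $I_N$, $III$ or $IV$ \cite{BHPV}.
\item[(A2)] A normal surface germ that is the image of a smooth germ under a finite map is a quotient $\C^2/G$, with $G$ finite and acting freely away from the origin \cite{Brieskorn}.
\item[(A3)] If $\varphi:X\to Y$ is a proper surjection from a connected K\"ahler manifold to a reduced complex space, then the sheaves $R^i\varphi_*\omega_X$ are torsion free \cite{Kollar,Takegoshi}.
\item[(A4)] Let $S$ be an irreducible surface in a smooth threefold. The conductor ideal of its normalization is contained in $\cO_S$ and is the ideal of an effective Weil divisor on the normalization. On the minimal resolution of the normalization, $\nu^*K_S=K_{\wt S}+\Theta$, where $\Theta$ is effective and its non-exceptional part is this divisor \cite{Reid}. Now let $S$ be a component of a reduced divisor $D$. A non-exceptional curve in $\wt S$ determines a branch $\gamma$ of a transverse slice of $D$ at a general point of its image. The conductor formula for plane curves gives its coefficient in $\Theta+\nu^*(D-S)$ as
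\be
2\delta(\gamma)+\sum_{\gamma'\ne\gamma}\gamma\cdot\gamma' ,
\ee
where $\delta(\gamma)$ is the delta invariant and $\gamma'$ runs over the other branches.
\end{itemize}

\section{A check in the strongly coupled phases}\label{check}

The theory with $k=n=1$ is $\su(2)_\pi$ with an adjoint \cite{Tachikawa}. We compare our threefold with the algebraic description of \cite{BJKTV}, which was obtained from this $5d$ gauge theory. The comparison includes phases that are invisible on the $6d$ tensor branch.

\paragraph{The algebraic description.} The surface is $\bF_1$ with two blowups $x$ and $y$ glued to each other. The curve $f-x$ has volume $\mu$, and the genus one class $2h+f-2x-2y$ has volume $\delta$. Let $b$ be the volume of the $(-1)$-curve $e=h-f$. At $\mu=\delta/2$ these relations give
\be
\operatorname{vol}(x)=2b+\delta/2,\qquad\operatorname{vol}(f)=2b+\delta .
\ee
The monopole string tension is
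\be\label{T1}
b\operatorname{vol}(f)+\tfrac12\operatorname{vol}(f)^2-\operatorname{vol}(x)^2=b\delta+\delta^2/4 .
\ee
At $b=0$ the curve $e$, of charge one, flops. This leads to the phase known as $\bP^2$ with an adjoint \cite{Bh19,KKKL}. At $b=-\delta/4$ the curve $x$, of charge two, flops. What remains is $\bP^2$, with a line of volume $3b+\delta$.

\paragraph{The smooth threefold.} With $t_{1,1}=0$, equation (\ref{h}) takes the form $h_1(t)=b+|t|$ for $|t|\le\delta/2$. Here $b$ is again the volume of the lightest curve of charge one. The tension (\ref{tension}) is $b\delta+\delta^2/4$, in agreement with (\ref{T1}).

The construction of Section \ref{GKK} also works if the flavor disc is taken to be the non-compact toric divisor meeting $C_1$. Then $X_\infty$ is described by a toric diagram, namely the triangular lattice with vertices
\be
(x,y),\qquad x\in\{0,1,2,3\},\quad y\in\Z+x/2 .
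\ee
The map $\hat g$ acts as $(x,y)\mapsto(3-x,y+\frac12)$, so the diagram of $X$ is a M\"obius strip. The compact surface is the vertex $(1,\frac12)$. The vertical edges in columns 1 and 2 have volume $b$, and the slanted edges have volume $\delta/2$.

A flop adds the volume of the flopped edge to each side of the parallelogram around it. At $b=0$ the vertical edges flop. Afterwards the edges between columns 1 and 2 have volume $2b+\delta/2$, and those between columns 0 and 1 have volume $b+\delta/2$. At $b=-\delta/4$ the former edges flop. The vertex $(1,\frac12)$ is left with the three neighbors $(0,0)$, $(0,1)$ and $(3,\frac12)$. It is a $\bP^2$, with a line of volume
\be
(b+\delta/2)+(2b+\delta/2)=3b+\delta .
\ee
The positions of both walls, the charges of both flopped curves and the final volume agree with the algebraic description.

\section{Comparison with known gauge theory descriptions}\label{comp}

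Let all $n_i$ equal an even number $n$, and set $N=2k+1$. Take every flavor disc to be the non-compact toric divisor meeting $C_k$. Choose the $t_{a,i}$ close to $a\delta/n$ and the masses $m_{f,k}$ close to $f\delta/n$.

The toric diagram of $X_\infty$ is then a triangulated strip $0\le x\le N$ that contains all the horizontal lines $y\in\Z$. The map $\hat g$ acts as $(x,y)\mapsto(N-x,y+n/2)$. In the standard toric dictionary each horizontal line supports an $\su(N)$, and adjacent lines are joined by a bifundamental. The reflection of $x$ acts on $\su(N)$ by charge conjugation. So $X$ describes a circular quiver of $n/2$ copies of $\su(N)$, in which one link is $\mathsf F\otimes\mathsf F$ and the others are $\mathsf F\otimes\bar{\mathsf F}$.

For $n=2$ this is $\su(2k+1)$ with $\Sym+\Asym$ of equal mass. It agrees with the $5d$ description of the $\su(2)$ loop theory in equation (2.13) of \cite{BZ}. For even $n\ge4$, it predicts that the UV completion of this circular quiver is the $6d$ theory (\ref{chain}) twisted by $P_A$.

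\end{document}
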